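\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Rate of convergence to equilibrium for the
  coagulation-fragmentation equation with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the continuous coagulation-fragmentation equation with
  detailed balance. For this equation, rates of convergence to
  equilibrium have been known essentially only for constant
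  coefficients and their perturbations. We prove an entropy-entropy
  dissipation inequality for general coefficients and every
  subcritical mass. It is linear (the analogue of Cercignani's
  conjecture holds) when the total fragmentation rate grows at least
  linearly, and this threshold is sharp up to a logarithm.

  We then obtain rates on the other side of the threshold. For kernels
  such as $x^\gamma+y^\gamma$, $0\le\gamma<1$, the convergence is
  exponential as soon as the initial datum integrates
  $\exp(\delta x^{1-\gamma})$ for some $\delta>0$. When fragmentation
  is weak this condition is also necessary, and for algebraic tails we
  find the exact order of the rate.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns clusters which grow by merging and shrink by
breaking in two, as in models of aerosols, droplets and polymers
\cite{BLL}. The density $f_t(x)\ge0$ of clusters of size $x>0$ at time
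$t\ge0$ obeys
\begin{subequations}\label{eq:cf}
\begin{gather}
  \partial_t f_t(x)=\frac12\int_0^x J_t(y,x-y)\,dy-\int_0^\infty J_t(x,y)\,dy,
  \qquad f_0=f_{in},\\
  J_t(x,y):=K(x,y)f_t(x)f_t(y)-F(x,y)f_t(x+y).
\end{gather}
\end{subequations}
The symmetric functions $K,F\ge0$ are the coagulation and
fragmentation coefficients. With
$\tilde\psi(x,y):=\psi(x+y)-\psi(x)-\psi(y)$, the weak form is
\begin{equation}\label{eq:weak}
  \frac{d}{dt}\int\psi f_t=\frac12\iint J_t\,\tilde\psi ,
\end{equation}
so the \emph{mass} $\rho=\int xf_t$ is conserved. (Integrals without
limits are over $(0,\infty)$.) The \emph{total fragmentation rate}, and
the mean speed at which a cluster loses size by breaking, are
\[
  B(x):=\int_0^{x/2}F(y,x-y)\,dy,\qquad
  V(x):=\int_0^{x/2}y\,F(y,x-y)\,dy .
\]

Equation \eqref{eq:cf} is the nonlinear counterpart of the
growth-fragmentation equation treated by entropy methods by C\'aceres,
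Ca\~nizo and Mischler \cite{CCM}. There clusters grow at a prescribed
speed, whereas here the speed $\int yK(x,y)f_t(y)\,dy$ depends on the
solution. The linear problem is by now well understood
\cite{MS,CGY,VW}. We address the same two questions as \cite{CCM} for
the nonlinear one: does the dissipation control the entropy, and how
fast is the asymptotic profile reached?

\paragraph{Asymptotic behavior}

We assume the \emph{detailed balance} relation
\begin{equation}\label{eq:db}
  K(x,y)Q(x)Q(y)=F(x,y)Q(x+y)
\end{equation}
for a positive function $Q$, normalized so that $\log Q(x)=o(x)$ at
infinity. Then $Q_\eta(x):=Q(x)e^{-\eta x}$ is an equilibrium for each
$\eta>0$. Its mass decreases from the \emph{critical mass}
$\rho_c:=\int xQ\in(0,\infty]$ to $0$ as $\eta$ runs over
$(0,\infty)$. For $\rho<\rho_c$ let $\theta>0$ be defined by
$\int xQ_\theta=\rho$, and for $\rho\ge\rho_c$ let $\theta=0$. The
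expected limit of a solution of mass $\rho$ is
\[
  G:=Q_\theta .
\]

\paragraph{Entropy}

Put $j(p,q):=(p-q)\log(p/q)$, with $j(0,0)=0$, and
\begin{gather*}
  H(f|Q_\eta):=\int\Big(f\log\frac f{Q_\eta}-f+Q_\eta\Big),\qquad H(f):=H(f|G),\\
  D(f):=\frac12\iint j\big(K(x,y)f(x)f(y),\,F(x,y)f(x+y)\big)\,dx\,dy .
\end{gather*}
Formally $\frac{d}{dt}H(f_t)=-D(f_t)$. On functions of mass $\rho$ the
entropies $H(\cdot|Q_\eta)$ differ by constants, and
\begin{equation}\label{eq:pyth}
  H(f|Q_\eta)=H(f)+H(G|Q_\eta)\ge H(f)\qquad(\rho<\rho_c,\ \eta>0).
\end{equation}
The entropy controls the usual norms. One has
$\int(\sqrt f-\sqrt G)^2\le H(f)$, and Young's inequality
\begin{equation}\label{eq:young}
  ps\le(s\log s-s+1)+e^p-1\qquad(s\ge0,\ p\in\R)
\end{equation}
with $s=f/G$, $p=1$ gives $\int f\le H(f)+2\int G$. For $\rho<\rho_c$,
the choice $p=\eps(1+x)\operatorname{sign}(f-G)$ with
$\eps=\min\{\theta/2,\sqrt{H(f)}\}$ gives, as in \cite{BV},
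\begin{equation}\label{eq:ckp}
  \int(1+x)|f-G|\le C\big(H(f)+\sqrt{H(f)}\big).
\end{equation}
Exponential convergence would therefore follow from
\begin{equation}\label{eq:cerc}
  H(f)\le C\,D(f),
\end{equation}
the analogue of Cercignani's conjecture for the Boltzmann equation
\cite{Vil}.

\paragraph{Previous results}

Aizenman and Bak \cite{AB} proved an inequality of this kind, and
exponential convergence, for constant $K$ and $F$. For general
coefficients with detailed balance, Lauren\c{c}ot and Mischler
\cite{LM} obtained convergence to an equilibrium without a rate.
Bhattacharya and Throm \cite{BT} recently found rates for small
perturbations of the constant coefficients, where detailed balance is
not needed. They note that in general no rate is known under
\eqref{eq:db}.

More is known when sizes are integers. The change of behavior at
$\rho_c$ was established in \cite{BCP} for the Becker-D\"oring
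equations, in which every reaction involves a monomer. General discrete
equations were studied in \cite{Carr,CdC,Can}, and \cite{Can} also
gives some information on the rate. For the Becker-D\"oring equations,
Jabin and Niethammer \cite{JN} proved a stretched exponential rate and
Ca\~nizo and Lods \cite{CL} an exponential one, both for data with an
exponential moment. Algebraic rates are in \cite{MP,CEL}. The work
closest to ours is that of Ca\~nizo, Einav and Lods \cite{CEL}, who
prove \eqref{eq:cerc} for Becker-D\"oring rates of linear growth, and
weaker inequalities for sublinear rates. The entropy inequalities in
\cite{JN,Can,CEL} compare the solution with the equilibrium determined
by the monomer density, a quantity which \eqref{eq:cf} does not have.

\paragraph{Assumptions on the coefficients}

\begin{hyp}\label{hyp:Q}
  Relation \eqref{eq:db} holds with a positive
  $Q\in C^1([0,\infty))$ such that $(\log Q)'(x)\to0$ as $x\to\infty$.
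  For some integer $m\ge0$,
  \[ Q(x)Q(y)\le C(1+x+y)^m\,Q(x+y)\qquad(x,y>0). \]
\end{hyp}

\begin{hyp}\label{hyp:K}
  $K$ is measurable and there are $0\le\gamma\le\lambda\le1$ such that
  \begin{equation}\label{eq:Kup}
    K(x,y)\le C\min\big\{(1+x)^\gamma(1+y)^\gamma,\ (1+x+y)^\lambda\big\}.
  \end{equation}
  For each compact $I\subset(0,\infty)$ there is $c_I>0$ with
  \begin{equation}\label{eq:Klow}
    K(x,y)\ge c_I(1+x)^\gamma\qquad(x>0,\ y\in I).
  \end{equation}
  Finally, $K(x+s,y)-K(x,y)=o(x^\gamma)$ as $x\to\infty$, uniformly
  for $s,y$ in bounded subsets of $(0,\infty)$.
\end{hyp}

These two hypotheses are in force throughout. Keeping only
$y\in(1,2)$ in the definition of $B$, we see that they imply
\begin{equation}\label{eq:Blow}
  1+B(x)\ge c\,(1+x)^\gamma\qquad(x>0).
\end{equation}
For one of our statements we also need the following.

\begin{hyp}\label{hyp:conf}
  Either $\lambda=\gamma$, or $V(x)/x^\lambda\to\infty$ as $x\to\infty$.
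\end{hyp}

Admissible profiles include $Q=(1+x)^{-\sigma}$ with $\sigma\in\R$, and
the droplet profile $Q=\exp(-(1+x)^{2/3})$. Admissible kernels with
$\lambda=\gamma$ include $x^\gamma+y^\gamma$ and $(x+y)^\gamma$ for
$0\le\gamma\le1$, and the Brownian kernel evaluated at $(1+x,1+y)$. A
useful test family is
\begin{equation}\label{eq:family}
  K=(1+x)^\alpha(1+y)^\gamma+(1+x)^\gamma(1+y)^\alpha,\qquad Q=(1+x)^{-\sigma},
\end{equation}
with $\alpha\le\gamma$ and $\lambda=\gamma+\max\{\alpha,0\}\le1$. Here
$F(y,x-y)$ is comparable to $(1+x)^\gamma(1+y)^{\alpha-\sigma}$ for
$y\le x/2$, and Hypothesis \ref{hyp:conf} holds if $\alpha\le0$ or
$\sigma<2$.

\begin{dfn}\label{dfn:sol}
  A \emph{solution} is a nonnegative $f\in C([0,\infty);L^1)$ with
  constant mass $\rho\in(0,\infty)$ and $H(f_{in})<\infty$, such that
  the gain and loss terms in \eqref{eq:cf} belong to
  $L^1_{loc}([0,\infty);L^1)$, the equation holds in integrated form,
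  and
  \begin{equation}\label{eq:Hthm}
    H(f_t)+\int_s^tD(f_r)\,dr\le H(f_s)\qquad(0\le s\le t).
  \end{equation}
\end{dfn}

We check in the Appendix that there is exactly one solution when
$f_{in}$ has finite entropy and a finite moment of order $2m+5$. The
results below apply to every solution.

\paragraph{Main results}

We write
\[
  T(\ell):=\int_\ell^\infty xf_{in}\,dx,\qquad
  \tau_L(f):=\int_{\{x>L(1+B(x))\}}xf(x)\,dx .
\]

\begin{thm}\label{thm:main}
  Assume Hypotheses \ref{hyp:Q} and \ref{hyp:K}. In points 1--3, let
  $0<\rho<\rho_c$.
  \begin{enumerate}
  \item For each $H_0>0$ there is $C>0$ such that every $f\ge0$ of
    mass $\rho$ with $H(f)\le H_0$ satisfies
    \begin{equation}\label{eq:main}
      H(f)\le C\big(L\,D(f)+\tau_L(f)\big)\qquad\text{for all }L\ge1 .
    \end{equation}
    If $\liminf_{x\to\infty}B(x)/x>0$, then \eqref{eq:cerc} holds for
    these $f$, and solutions with $H(f_{in})\le H_0$ satisfy
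    $H(f_t)\le e^{-t/C}H(f_{in})$. If instead $B(x)=o(x/\log x)$, then
    \eqref{eq:cerc} fails for every choice of $C$ and $H_0$.

  \item Assume $\gamma<1$ and Hypothesis \ref{hyp:conf}. If $f$ is a
    solution with
    \begin{equation}\label{eq:expmom}
      \int\exp(\delta x^{1-\gamma})f_{in}(x)\,dx<\infty
      \qquad\text{for some }\delta>0,
    \end{equation}
    then there are $C,\beta>0$ such that
    \begin{equation}\label{eq:exp}
      H(f_t)\le Ce^{-\beta t}\qquad(t\ge0).
    \end{equation}
    Conversely, if $V(x)=O(x^\gamma)$ at infinity, then \eqref{eq:exp}
    implies \eqref{eq:expmom}.

  \item Assume $\lambda=\gamma<1$, and let $\kappa>0$. If
    $T(\ell)=O(\ell^{-\kappa})$, then
    $H(f_t)=O(t^{-\kappa/(1-\gamma)})$. If $V(x)=O(x^\gamma)$ and
    $\liminf_{\ell\to\infty}\ell^\kappa T(\ell)>0$, then
    $\liminf_{t\to\infty}t^{\kappa/(1-\gamma)}H(f_t)>0$.

  \item Assume $\lambda=\gamma$, and let $\rho>0$ be arbitrary. Every
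    solution satisfies $H(f_t)\to0$. Hence $f_t\to G$ in $L^1$, and
    the convergence holds in $L^1(x\,dx)$ if and only if
    $\rho\le\rho_c$.
  \end{enumerate}
\end{thm}

The theorem involves no smallness condition and no pointwise bound on
the solution. For the family \eqref{eq:family}, point 1 says that
\eqref{eq:cerc} holds \emph{if and only if} $\gamma=1$ or
$\sigma\le\alpha+\gamma$. The Aizenman--Bak model lies exactly on this
threshold. For $K=x+y$ the inequality holds with every admissible $Q$.

The weak fragmentation condition $V=O(x^\gamma)$ is satisfied when
$\lambda=\gamma$ and $Q$ is the droplet profile, or $Q=(1+x)^{-\sigma}$
with $\sigma>2$. In these cases point 2 characterizes the solutions
that converge exponentially. The exponent in point 3 is the one
obtained in \cite{CEL} for the Becker-D\"oring equations, where its
optimality was left open. Point 4 is the continuous version of the
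main result of \cite{Can}.

We mention what is not covered. Our hypotheses exclude coefficients
that blow up at size zero, and for general $B$ a logarithm separates
the two conditions in point 1. The constant in \eqref{eq:main} is
obtained without any compactness argument, but we do not track it, and
the constants in points 2 and 3 depend on the solution. We give no
rate for $\rho\ge\rho_c$. When $\gamma<1$ and Hypothesis
\ref{hyp:conf} is dropped, exponential convergence is still proved near
equilibrium (Proposition \ref{prp:local}).

\paragraph{Strategy}

With $g=\sqrt{f/Q}$, the dissipation measures the failure of Cauchy's
functional equation $g(x+y)=g(x)g(y)$. To prove point 1 we need a
stability estimate for this equation which is linear in the defect. As
in \cite{CCM}, where the idea is drawn from \cite{DS}, we replace a
reaction by a chain of intermediate ones and average over the chains.
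This turns the functional equation into a perturbed linear differential
equation, a quantitative form of the classical way of solving it by
integration. The coefficient of that equation takes over the role of
the monomer density. At large sizes the functional equation yields a
contraction for tail integrals, so no logarithmic Sobolev inequality is
needed.

For point 2 we add to $H$ a weighted norm of $(f-2G)_+$. The key fact
is that the source term in the equation for this norm is bounded by $D$
itself, and not only by $\sqrt D$. The sum then decays exponentially
even where \eqref{eq:cerc} is false. This is a nonlinear substitute for
the enlargement of functional spaces \cite{GMM} used in \cite{CCM,CL}.
The comparison between the integrability of $D(f_t)$ and the speed at
which mass can escape, used for point 4, follows an idea of \cite{Can}.
The use of partial sums of the exponential series comes from
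\cite{ACGM}.

Section \ref{sec:edi} contains the functional inequalities and Section
\ref{sec:tails} the estimates on large clusters. They are combined in
Section \ref{sec:proof}.

\section{Entropy dissipation inequalities}\label{sec:edi}

In this section $f\ge0$ is a function with $\int xf=\rho$,
$\int f\le N$ and $D:=D(f)<\infty$. Constants depend on the
coefficients, on $\rho$ and $N$, and on the parameters named in each
statement, but not otherwise on $f$. Set
\begin{gather*}
  g:=\sqrt{f/Q},\qquad \Delta(x,y):=g(x)g(y)-g(x+y),\qquad
  \omega(x):=(1+x)^\gamma Q(x),\\
  a_i:=\int_i^{i+1}g\quad(i=1,2,3),\qquad
  I_\eta(f):=\int(1+B)\big(\sqrt f-\sqrt{Q_\eta}\big)^2 .
\end{gather*}
Note that $a_i\le C$ and $\int\omega g^2\le N+\rho$. Since
$j(p,q)\ge4(\sqrt p-\sqrt q)^2$, relations \eqref{eq:db} and
\eqref{eq:Klow} give, for compact $I\subset(0,\infty)$,
\begin{equation}\label{eq:hell}
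  \iint K\,Q(x)Q(y)\Delta^2\le D,\qquad
  \int_0^\infty\!\!\int_I\omega(x)\Delta(x,y)^2\,dy\,dx\le C_ID .
\end{equation}
We often use the identity
\begin{equation}\label{eq:Bid}
  \int BQ\,\chi=\iint_{y<x}K(x,y)Q(x)Q(y)\chi(x+y)\,dy\,dx .
\end{equation}
Taking $\chi=g^2\one_{(2R,\infty)}$ and using
$g(x+y)^2\le2g(x)^2g(y)^2+2\Delta^2$ and \eqref{eq:Kup}, we get
\begin{equation}\label{eq:Bf}
  \int_{2R}^\infty Bf\le C\int_R^\infty\omega g^2+2D\qquad(R\ge0).
\end{equation}

We first look at bounded sizes.

\begin{lem}\label{lem:small}
  \begin{enumerate}
  \item Let $a_*>0$. If $a_1\ge a_*$, there is $\eta\in\R$ with
    $|\eta|\le C(a_*)$ such that
    \begin{equation}\label{eq:rigid}
      \int_0^R\big(g(x)-e^{-\eta x/2}\big)^2dx\le C(a_*,R)\,D\qquad(R>0).
    \end{equation}
  \item Given $R\ge2$ and $\eps>0$, there is $a_*>0$ such that
    $a_1\le a_*$ and $D\le a_*$ imply
    $\int_1^2g^2+\int_0^Rxf\le\eps$.
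  \end{enumerate}
\end{lem}

\begin{proof}
  \textbf{First step (point 1).} Let $P(x):=\int_{x+1}^{x+2}g$ and
  $e_i(x):=\int_i^{i+1}\Delta(x,y)\,dy$. By \eqref{eq:hell},
  $\|e_i\|_{L^2(0,R+2)}\le C\sqrt D$, and by definition
  \begin{equation}\label{eq:avg}
    a_i\,g(x)=P(x+i-1)+e_i(x)\qquad(i=1,2,3).
  \end{equation}
  We compare $g(x+i)$ with $g(x)$ through the reactions
  $\{x+i\}+\{y\}\to\{x+i+y\}\to\{x\}+\{i+y\}$, averaged over
  $y\in(1,2)$. That is, we use \eqref{eq:avg} twice:
  \[
    a_1g(x+i)=P(x+i)+e_1(x+i)=a_{i+1}g(x)-e_{i+1}(x)+e_1(x+i)\qquad(i=1,2).
  \]
  The function $P$ is locally absolutely continuous, with
  $P'(x)=g(x+2)-g(x+1)$, and $g=(P+e_1)/a_1$. Hence
  \[
    P'=-\frac\eta2P+e_0,\qquad P(0)=a_1,\qquad \eta:=\frac{2(a_2-a_3)}{a_1^2},
  \]
  where $\|e_0\|_{L^2(0,R)}\le C\sqrt D$. It follows that
  $|P-a_1e^{-\eta x/2}|\le C\sqrt D$ on $(0,R)$. Using
  $g=(P+e_1)/a_1$ once more gives \eqref{eq:rigid}.

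  \smallskip\noindent\textbf{Second step (point 2).} The set
  $A=\{y\in(1,2):g(y)\le2a_1\}$ has measure at least $1/2$, and
  $g(x+y)^2\le8a_1^2g(x)^2+2\Delta^2$ for $y\in A$. Integration over
  $(0,R+2)\times A$ gives $\int_2^{R+3}g^2\le C(a_1^2+D)$. Next,
  integrating $g(x)^2g(y)^2\le2g(x+y)^2+2\Delta^2$ over $(s,2s)^2$,
  \[
    \Big(\int_s^{2s}g^2\Big)^2\le2s\int_{2s}^{4s}g^2+C_sD .
  \]
  Choose $n$ with $\int_0^{2^{-n}}xf\le2^{-n}N\le\eps/2$, and apply this
  inequality successively for $s=1,1/2,\dots,2^{-n}$. We obtain a bound
  on $\int_{2^{-n}}^Rg^2$ which tends to $0$ with $a_*$.
\end{proof}

Large sizes are controlled as soon as $f$ is below the critical
equilibrium on one interval, in an averaged sense.

\begin{lem}\label{lem:large}
  Assume $\int_1^2g^2\le1-\nu$ for some $\nu\in(0,1)$. Then
  \begin{equation}\label{eq:tail0}
    \int_R^\infty(1+B)f\le C\big(e^{-cR}+D\big)\qquad(R\ge0).
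  \end{equation}
  Moreover, given $\eta_0>0$ there are $R_1,C$ such that
  \begin{equation}\label{eq:hardy}
    I_\eta(f)\le C\Big(D+\int_0^{R_1}\big(g-e^{-\eta x/2}\big)^2\Big)
    \qquad(\eta\ge\eta_0).
  \end{equation}
\end{lem}

\begin{proof}
  Let $g_*$ be either $0$ or $e^{-\eta x/2}$, and set $u=g-g_*$ and
  $U(R)=\int_R^\infty\omega u^2<\infty$. Since
  $g_*(x+y)=g_*(x)g_*(y)$,
  \begin{equation}\label{eq:u}
    u(x+y)=u(x)g(y)+g_*(x)u(y)-\Delta(x,y).
  \end{equation}
  By Hypothesis \ref{hyp:Q} there is $R_0$ with
  $\omega(x)\ge(1-\nu/2)\omega(x+y)$ for $x\ge R_0$, $y\in(1,2)$. For
  $R\ge R_0$, take the norm of \eqref{eq:u} in
  $L^2((R,\infty)\times(1,2),\omega(x)\,dx\,dy)$:
  \[
    \sqrt{(1-\nu/2)\,U(R+2)}\le\sqrt{(1-\nu)\,U(R)}+C\sqrt{Z},\qquad
    Z:=D+\int\omega g_*^2\int_1^2u^2 .
  \]
  So for some $q<1$ which depends only on $\nu$,
  \begin{equation}\label{eq:contr}
    U(R+2)\le q\,U(R)+CZ\qquad(R\ge R_0).
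  \end{equation}

  If $g_*=0$ then $Z=D$, and iteration gives $U(R)\le C(e^{-cR}+D)$.
  With \eqref{eq:Bf} this proves \eqref{eq:tail0}.

  If $g_*=e^{-\eta x/2}$, put $R_1=R_0+2$. From \eqref{eq:contr},
  $(1-q)U(R_0)\le\int_{R_0}^{R_1}\omega u^2+CZ$. Hence
  $\int\omega u^2$ is bounded by the right hand side of
  \eqref{eq:hardy}. Finally \eqref{eq:Bid}, \eqref{eq:u} and
  \eqref{eq:Kup} give
  \[
    \int BQu^2\le C\int\omega u^2\int\omega\,(g^2+g_*^2)+3D .
  \]
  Since $I_\eta(f)=\int(1+B)Qu^2$, the proof is complete.
\end{proof}

So far we have discarded the logarithm in $D$. We recover it now.

\begin{lem}\label{lem:log}
  Assume $a_1\ge a_*>0$. For $\eps>0$ and every $\eta\ge0$ with
  $Q_\eta\in L^1$,
  \begin{equation}\label{eq:log}
    H(f|Q_\eta)\le CD+C_\eps\int\big(\sqrt f-\sqrt{Q_\eta}\big)^2
    +(\eta+\eps)\int_{\{f>4Q_\eta\}}xf .
  \end{equation}
\end{lem}

\begin{proof}
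  The function $j$ is convex and homogeneous of degree one. Keep only
  $y\in(1,2)$ in $D$, and use \eqref{eq:Klow} and Jensen's inequality
  in $y$. This gives $D\ge c\int j(p(x),q(x))\,dx$, where
  \[
    p(x)=f(x)\int_1^2g^2\ge a_*^2f(x),\qquad
    q(x)=Q(x)\int_{x+1}^{x+2}g^2\le C_1\rho .
  \]
  Put $A=eC_1\rho/a_*^2$. Where $f>A$ we have $p/q\ge ef/A>e$, so that
  $j(p,q)\ge\frac12a_*^2f\log(f/A)$. Thus
  \[
    \int f\log_+(f/A)\le CD .
  \]
  On $\{f\le4Q_\eta\}$ the integrand of $H(f|Q_\eta)$ is at most
  $C(\sqrt f-\sqrt{Q_\eta})^2$. On $\{f>4Q_\eta\}$ it is at most
  \[
    f\log(f/Q_\eta)\le f\log_+(f/A)+\big(C_\eps+(\eta+\eps)x\big)f,
  \]
  because $\log Q=o(x)$. On this set $f\le4(\sqrt f-\sqrt{Q_\eta})^2$,
  and \eqref{eq:log} follows.
\end{proof}

The last observation in the proof also shows that
\begin{equation}\label{eq:excess}
  \int_{\{f>4Q_\eta\}}xf\le\tau_L(f)+4L\,I_\eta(f)\qquad(L\ge1).
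\end{equation}
It remains to rule out that small clusters are almost absent, and to
locate $\eta$. Both facts come from the mass constraint.

\begin{thm}\label{thm:key}
  There are $\eps_0,a_*>0$ such that $a_1\ge a_*$ whenever
  \begin{equation}\label{eq:smallD}
    L\,D+\tau_L(f)\le\eps_0\qquad\text{for some }L\ge1 .
  \end{equation}
  Assume \eqref{eq:smallD}, and let $\eta$ be given by Lemma
  \ref{lem:small}.
  \begin{enumerate}
  \item For each $\eta_0>0$ there are $\eps,C>0$ such that
    $I_\eta(f)\le CD$ if $\eta\ge\eta_0$ and $D\le\eps$.
  \item If $\rho<\rho_c$, then $\eps_0$ can be chosen so that
    $\eta\ge\theta/2$ and $I_\eta(f)\le CD$.
  \end{enumerate}
\end{thm}

\begin{proof}
  \textbf{First step.} Let $c,C$ be the constants in \eqref{eq:tail0}
  for $\nu=1/2$. Suppose that $\int_1^2g^2\le1/2$ and that
  \eqref{eq:smallD} holds with $\eps_0<1$. Define $S>0$ by
  $e^{-cS}=\eps_0/L$, so that $D\le e^{-cS}$. Then
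  $\int_s^\infty(1+B)f\le2Ce^{-cs}$ for $s\le S$. Consequently
  \[
    \int_S^\infty xf\le\tau_L(f)+2CLe^{-cS}\le(1+2C)\eps_0,
  \]
  while for $R\le S$,
  \[
    \int_R^Sxf\le R\int_R^\infty f+\int_R^S\!\!\int_s^\infty f\,dx\,ds
    \le2C\Big(R+\frac1c\Big)e^{-cR}.
  \]
  Fix $R\ge2$ so that the last expression is at most $\rho/4$. Take
  $a_*$ from point 2 of Lemma \ref{lem:small}, with
  $\eps=\min\{1/2,\rho/4\}$. Then take $\eps_0<\min\{1,a_*\}$ with
  $(1+2C)\eps_0\le\rho/4$. If $a_1\le a_*$, that lemma gives
  $\int_1^2g^2\le1/2$ and $\int_0^Rxf\le\rho/4$, and the bounds above
  give $\int_R^\infty xf\le\rho/2$. This contradicts $\int xf=\rho$.

  \smallskip\noindent\textbf{Second step.} If $\eta\ge\eta_0$, then
  $\|g\|_{L^2(1,2)}\le e^{-\eta_0/2}+C\sqrt D$ by \eqref{eq:rigid}. For
  small $D$ we may apply Lemma \ref{lem:large}, and point 1 follows
  from \eqref{eq:hardy} and \eqref{eq:rigid}.

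  If $\rho<\rho_c$, fix $R'$ with $\int_0^{R'}xQ_{\theta/2}>\rho$. By
  \eqref{eq:rigid},
  $(\int_0^{R'}xQ_\eta)^{1/2}\le\sqrt\rho+C\sqrt D$. This forces
  $\eta\ge\theta/2$ when $\eps_0$ is small, and point 1 applies.
\end{proof}

With a bound on the second moment, $\eta$ can be replaced by $\theta$.

\begin{cor}\label{cor:M2}
  Let $\rho<\rho_c$, $H(f)\le H_0$ and $\int x^2f\le M$. Then
  \[
    I_\theta(f)\le CD,\qquad H(f)\le C\Big(D+\int x\,(f-2G)_+\Big).
  \]
\end{cor}

\begin{proof}
  Fix $L\ge1$ with $M/L\le\eps_0/2$, so that $\tau_L(f)\le\eps_0/2$. If
  $LD>\eps_0/2$, both claims follow from $H(f)\le H_0$ and from
  $I_\theta(f)\le C+2D$, a consequence of \eqref{eq:Bf}. Otherwise
  Theorem \ref{thm:key} gives $\eta\in[\theta/2,C]$ with
  $I_\eta(f)\le CD$. By the Cauchy--Schwarz inequality,
  \[
    c\,|\eta-\theta|\le\Big|\int x(G-Q_\eta)\Big|=\Big|\int x(f-Q_\eta)\Big|
    \le C\sqrt{I_\eta(f)} .
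  \]
  As $B$ grows at most polynomially,
  $I_\theta(f)\le2I_\eta(f)+C|\eta-\theta|^2\le CD$. The second claim
  is then \eqref{eq:log} with $\eta=\theta$, since $f\le2(f-2G)_+$ on
  $\{f>4G\}$.
\end{proof}

\section{Bounds for the large clusters}\label{sec:tails}

In each collision we regard the larger cluster as the one that moves.
For a convex $\psi\ge0$ with $\psi(0)=0$ (so that $\tilde\psi\ge0$),
define
\begin{multline*}
  \A_f\psi(x):=\int_0^xK(x,y)f(y)\big(\psi(x+y)-\psi(x)\big)\,dy\\
  -\int_0^{x/2}F(y,x-y)\,\tilde\psi(y,x-y)\,dy .
\end{multline*}
By \eqref{eq:weak}, solutions satisfy
\begin{equation}\label{eq:mom}
  \frac{d}{dt}\int\psi f_t\le\int f_t\,\A_{f_t}\psi .
\end{equation}
This is legitimate when $\psi$ differs from a linear function by a
bounded one, since mass is conserved. It is also legitimate for $\psi$
of polynomial growth when all moments of $f_t$ are locally bounded in
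time.

Put $\mu:=1-\gamma$ and $\E_n(s):=\sum_{i=0}^ns^i/i!$, and note that
$\E_n(s+s')\le\E_n(s)\E_n(s')$ for $s,s'\ge0$. We use two families of
weights, each with an associated function $W$ and exponent $k$:
\begin{align}
  &\psi=\psi_{k,\ell}(x):=\int_0^x\min\{s,\ell\}^k\,ds,\quad W\equiv1
  &&(k\ge1,\ 1\le\ell\le\infty),\label{eq:w1}\\
  &\psi=x^2W(x),\quad W(x):=\E_n(\delta x^\mu),\quad k=2
  &&(n\ge1,\ 0<\delta\le1).\label{eq:w2}
\end{align}
The second family is only used for $\gamma<1$. For it,
$\psi'=2x\,\E_n(\delta x^\mu)+\delta\mu x^{1+\mu}\E_{n-1}(\delta x^\mu)$.
In both cases $\psi$ is convex and
\begin{equation}\label{eq:slow}
  \psi'(x+y)\le(1+y/x)^k\,W(y)\,\psi'(x)\qquad(x,y>0).
\end{equation}

\begin{lem}\label{lem:rough}
  For every solution and $\ell<\infty$, with $C$ independent of $\ell$,
  \begin{gather}
    \int\psi_{k,\ell}f_t\le e^{Ct}\Big(\rho+\int\psi_{k,\ell}f_{in}\Big),
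    \label{eq:rough1}\\
    \int\psi_{1,\ell}f_t\le\int\psi_{1,\ell}f_{in}+C\ell^\lambda t .
    \label{eq:rough2}
  \end{gather}
  In particular, moments of order at least $2$ which are finite at
  $t=0$ are locally bounded in time.
\end{lem}

\begin{proof}
  By \eqref{eq:slow} and \eqref{eq:Kup}, for $\psi=\psi_{k,\ell}$ the
  coagulation part of $\A_f\psi$ is at most $C(1+x)^\lambda\psi'(x)$.
  The fragmentation part is nonpositive. Since $x\psi'\le(k+1)\psi$, we
  get $\A_f\psi\le C(\psi+x)$. For $k=1$ we also have
  $(1+x)^\lambda\min\{x,\ell\}\le2\ell^\lambda x$. Now use
  \eqref{eq:mom}.
\end{proof}

Close to a subcritical equilibrium, a large cluster emits more than it
absorbs.

\begin{lem}\label{lem:drift}
  Let $\rho<\rho_c$ and fix $k$. There are $R,\delta_0,\eps_1,c,C>0$
  with the following property. Let $\psi$ be as in \eqref{eq:w1} with
  $\ell\ge R$, or as in \eqref{eq:w2} with $\delta\le\delta_0$. If
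  $f\ge0$ has mass $\rho$ and
  \begin{equation}\label{eq:bath}
    \int_0^xK(x,y)\,y\,W(y)\,|f-G|(y)\,dy\le\eps_1(1+x)^\gamma\qquad(x>0),
  \end{equation}
  then $\A_f\psi(x)\le C-c\,(1+x)^\gamma\psi'(x)$ for all $x>0$.
\end{lem}

\begin{proof}
  We take $\delta_0\le\min\{1,\theta/8\}$. As $Q-G=(1-e^{-\theta y})Q$,
  by \eqref{eq:Klow} there is $c_0>0$ with
  \[
    \int_0^YK(x,y)\,y\,(Q-G)(y)\,dy\ge4c_0(1+x)^\gamma\qquad(x>0,\ Y\ge2).
  \]
  By \eqref{eq:Kup} we can fix $Y\ge2$ so that
  $2^k\int_Y^\infty K(x,y)\,yWG\,dy\le c_0(1+x)^\gamma$. Let
  $\eps_1=2^{-k}c_0$ and $x\ge R\ge2Y$. Using \eqref{eq:slow} and
  $f\le G+|f-G|$, the coagulation part of $\A_f\psi(x)$ is at most
  \[
    \psi'(x)\Big((1+Y/R)^ke^{\delta_0Y}\int_0^YK(x,y)\,y\,G(y)\,dy
    +2c_0(1+x)^\gamma\Big).
  \]
  In the fragmentation part we keep only $y\le Y$. Since $\psi'(s)/s$
  is nondecreasing on $(0,R]$, we have
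  $\psi(y)\le y\psi'(y)\le y(Y/R)\psi'(x)$. With \eqref{eq:slow},
  \[
    \tilde\psi(y,x-y)\ge y\psi'(x-y)-\psi(y)
    \ge y\psi'(x)\big((1-Y/R)^ke^{-\delta_0Y}-Y/R\big).
  \]
  By Hypotheses \ref{hyp:Q} and \ref{hyp:K},
  $F(y,x-y)=K(x,y)Q(y)+o(x^\gamma)$ uniformly in $y\le Y$. Also
  $K(x,y)\le C(1+x)^\gamma$ for such $y$. Taking $\delta_0$ small and
  $R$ large, we conclude that for $x\ge R$,
  \[
    \frac{\A_f\psi(x)}{\psi'(x)}
    \le\int_0^YK(x,y)\,y\,(G-Q)(y)\,dy+3c_0(1+x)^\gamma\le-c_0(1+x)^\gamma .
  \]
  For $x\le R$, both $\psi'(x)$ and the coagulation part of
  $\A_f\psi(x)$ are bounded uniformly in $\ell$, $n$ and $\delta$.
\end{proof}

Inequality \eqref{eq:mom} cannot give decay, since $\int\psi G>0$. The
next lemma subtracts the equilibrium, at a price which is quadratic in
the distance to it.

\begin{lem}\label{lem:kato}
  Let $f$ be a solution with $\rho<\rho_c$ whose moments are all
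  locally bounded in time, and let $w:=f-2G$. For $\psi$ as in
  \eqref{eq:w2} with $\delta\le\theta/8$,
  \[
    \frac{d}{dt}\int\psi\,w_+\le\int w_+\,\A_f\psi+C\,I_\theta(f).
  \]
  The constant depends only on the coefficients, on $\rho$ and on a
  bound for $\int f$.
\end{lem}

\begin{proof}
  \textbf{First step.} As $\partial_tf$ is locally bounded in time with
  values in $L^1((1+x)^pdx)$ for all $p$, the left hand side equals
  $\int\chi\,\partial_tf$, where $\chi=\psi\one_S$ and $S=\{w>0\}$. By
  \eqref{eq:weak} this is $\Gamma(f,f)$, with
  \begin{multline*}
    \Gamma(u,v):=\iint_{y<x}Ku(x)v(y)\chi(x+y)-\iint Ku(x)v(y)\chi(x)\\
    +\int u(x)\int_0^{x/2}F(y,x-y)\big(\chi(y)+\chi(x-y)-\chi(x)\big)\,dy\,dx .
  \end{multline*}
  Since $\Gamma$ is linear in $u$ and $\Gamma(G,G)=0$,
  \[
    \Gamma(f,f)=\Gamma(w,f)+2\big(\Gamma(G,f)-\Gamma(G,G)\big).
  \]
  We have $w(x)\chi(x)=w_+(x)\psi(x)$, and
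  $w(x)\chi(z)\le w_+(x)\psi(z)$ for all $z$. Hence
  $\Gamma(w,f)\le\int w_+\A_f\psi$. The remaining term is at most
  $2(T_1+T_2)$, where
  \begin{align*}
    T_1&:=\iint_{y<x}K\,G(x)\,|f-G|(y)\,\psi(2x)\,\one_S(x+y),\\
    T_2&:=\iint K\,G(x)\,|f-G|(y)\,\psi(x)\,\one_S(x).
  \end{align*}

  \noindent\textbf{Second step.} Let $r:=\min\{|f/G-1|,1\}$. Pointwise,
  \begin{equation}\label{eq:r}
    |f-G|\le w_++Gr,\qquad \one_S\le r^2,\qquad
    w_++Gr^2\le C\big(\sqrt f-\sqrt G\big)^2 .
  \end{equation}
  Since $\delta\le\theta/8$, the integral
  $\int(1+x)^2\big(1+\psi(2x)^2\big)G\,dx$ is bounded uniformly in $n$
  and $\delta$. Also $K(x,y)\le C(1+x)$ for $y<x$. So the contribution
  of $w_+$ to $T_1$ is at most $C\int w_+\le CI_\theta(f)$. By the
  Cauchy--Schwarz inequality and \eqref{eq:db}, the contribution of
  $Gr$ is at most
  \begin{multline*}
    \Big(\iint_{y<x}KG(x)G(y)\psi(2x)^2r(y)^2\Big)^{1/2}
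    \Big(\iint_{y<x}KG(x)G(y)\one_S(x+y)\Big)^{1/2}\\
    \le C\Big(\int Gr^2\Big)^{1/2}\Big(\int_SBG\Big)^{1/2}\le CI_\theta(f).
  \end{multline*}
  Finally \eqref{eq:Kup}, the Cauchy--Schwarz inequality and
  \eqref{eq:Blow} give
  \begin{multline*}
    T_2\le C\int_S(1+x)^\gamma\psi\,G\int(1+y)^\gamma|f-G|\\
    \le C\Big(\int_SG\Big)^{1/2}
    \Big(\int(1+y)^\gamma\big(\sqrt f-\sqrt G\big)^2\Big)^{1/2}\le CI_\theta(f).
    \qedhere
  \end{multline*}
\end{proof}

In the opposite direction, weak fragmentation needs a time of order
$x^\mu$ to dissolve a cluster of size $x$.

\begin{lem}\label{lem:lower}
  Let $\rho<\rho_c$, $\gamma<1$ and $V(x)\le V_0x^\gamma$ for $x\ge1$.
  Every solution satisfies
  \[
    H(f_t)\ge c\,T\big(Ct^{1/\mu}\big)-C\exp\big(-c\,t^{1/\mu}\big)\qquad(t\ge1).
  \]
\end{lem}

\begin{proof}
  Fix $t\ge1$. Let $\ell(s)$ solve $\ell'=-V_0\ell^\gamma$ on $[0,t]$
  with $\ell(t)=t^{1/\mu}$. Then $\ell(0)=C_1t^{1/\mu}$ with
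  $C_1=(1+V_0\mu)^{1/\mu}$. For $\psi=(x-\ell(s))_+$ we have
  $0\le\tilde\psi(y,x-y)\le y\one_{x>\ell}$, so \eqref{eq:weak} gives
  \[
    \frac{d}{ds}\int(x-\ell)_+f_s\ge V_0\int_\ell^\infty(\ell^\gamma-x^\gamma)f_s
    \ge-V_0\ell^{\gamma-1}\int(x-\ell)_+f_s .
  \]
  Thus $\ell^{-1}\int(x-\ell)_+f_s$ is nondecreasing, and
  $\int_{\ell(t)}^\infty xf_t\ge T(2\ell(0))/(2C_1)$. On the other
  hand, \eqref{eq:young} with $p=\frac\theta2x\one_{x>\ell(t)}$ gives
  $\frac\theta2\int_{\ell(t)}^\infty xf_t\le H(f_t)+Ce^{-\theta\ell(t)/4}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove points 1, 4, 3 and 2, in this order. Recall that a bound on
$H(f)$ bounds $\int f$, so Section \ref{sec:edi} applies with one value
of $N$ along any solution.

\subsection{The entropy inequality and its optimality}

\begin{proof}[Proof of point 1]
  \textbf{First step (the inequality).} If $LD(f)+\tau_L(f)>\eps_0$,
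  then \eqref{eq:main} holds with $C=H_0/\eps_0$. Otherwise let
  $\eta\in[\theta/2,C]$ be given by Theorem \ref{thm:key}. By
  \eqref{eq:pyth}, \eqref{eq:log} and \eqref{eq:excess},
  \[
    H(f)\le H(f|Q_\eta)\le C\big(D(f)+LI_\eta(f)+\tau_L(f)\big)
    \le C\big(LD(f)+\tau_L(f)\big).
  \]
  If $\liminf B(x)/x>0$, then $\tau_L\equiv0$ for some $L$. This is
  \eqref{eq:cerc}, and exponential decay follows from \eqref{eq:Hthm}.

  \smallskip\noindent\textbf{Second step (a test sequence).} Assume
  $B(x)=o(x/\log x)$, so that $\gamma<1$ by \eqref{eq:Blow}. Take
  $\eta\in(\theta,\theta+1)$, and let $d:=\rho-\int xQ_\eta>0$. For
  $L\ge2$ put
  \[
    f:=Q_\eta+z,\qquad z(x):=d\,L^{-2}e^{-x/L}.
  \]
  This function has mass $\rho$, and
  $H(f)\le H(f|Q_\eta)\le\int z\log(f/Q_\eta)\le Cd$. We fix $\eta$ so
  close to $\theta$ that $Cd\le H_0$. As $L\to\infty$ we have
  $f\to Q_\eta\ne G$ in $L^1$, so $H(f)$ stays away from $0$. It
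  remains to show that $D(f)\to0$.

  \smallskip\noindent\textbf{Third step (its dissipation).} Write
  $p=Kf(x)f(y)$ and $q=Ff(x+y)$. By \eqref{eq:db},
  \begin{multline*}
    j(p,q)\le K\big(z(x)Q_\eta(y)+Q_\eta(x)z(y)+z(x)z(y)\big)\log_+\frac pq\\
    +Fz(x+y)\log_+\frac qp .
  \end{multline*}
  The function $\log(f/Q)$ is Lipschitz and bounded at $0$, uniformly
  in $L$. Hence $\log_+(p/q)\le C(1+\min\{x,y\})$, and the terms
  containing $Q_\eta$ contribute at most
  $C\int(1+x)^\gamma z=O(L^{\gamma-1})$.

  For the other terms let $s=x+y$. From $z\le f\le C$ and Hypothesis
  \ref{hyp:Q} we get, for each $\eps>0$,
  \[
    \log_+\frac pq\le C\Big(\log L+\frac sL\Big)+C_\eps+\eps s,\qquad
    \log_+\frac qp\le C\Big(\log L+\frac sL\Big).
  \]
  Since $K\le C(1+s)$ and $\int x^iz=O(L^{i-1})$, the term in
  $z(x)z(y)$ contributes at most $C\eps+o(1)$. The last term
  contributes at most $C\int B(s)z(s)(\log L+s/L)\,ds$. This tends to
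  $0$, because $B$ is locally bounded and
  $B(s)\le o(1)(s+L)/\log L$ uniformly in $s$ as $L\to\infty$.
\end{proof}

\subsection{Convergence for every mass}

By \eqref{eq:Blow}, when $\gamma<1$,
\begin{equation}\label{eq:tau}
  \tau_L(f)\le\int_\ell^\infty xf\qquad\text{with }\ell=(cL)^{1/\mu},
\end{equation}
while for $\gamma=1$ we have $\tau_L\equiv0$ for large $L$.

\begin{proof}[Proof of point 4]
  \textbf{First step.} We find $t_n\to\infty$ and $L_n\ge1$ with
  \begin{equation}\label{eq:seq}
    L_nD(f_{t_n})+\tau_{L_n}(f_{t_n})\to0 .
  \end{equation}
  Since $D(f_t)$ is integrable in time, there are $t_n\to\infty$ with
  $t_nD(f_{t_n})\to0$. Choose $L_n$ with $t_n/L_n\to0$ and
  $L_nD(f_{t_n})\to0$. If $\gamma=1$ we are done. If $\gamma<1$, we use
  $\psi_{1,\ell}\ge\ell x/2$ for $x\ge\ell$. Then \eqref{eq:tau} and
  \eqref{eq:rough2} with $\lambda=\gamma$ give
  \[
    \tau_L(f_t)\le2\int\min\{x/\ell,1\}\,xf_{in}+C\,t/L,
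  \]
  and \eqref{eq:seq} follows by dominated convergence.

  As $H(f_t)$ is nonincreasing, it suffices to show that
  $H(f_{t_n})\to0$ along a subsequence. For $\rho<\rho_c$ this is
  \eqref{eq:main}.

  \smallskip\noindent\textbf{Second step ($\rho\ge\rho_c$).} Write
  $f^n=f_{t_n}$. For large $n$, Theorem \ref{thm:key} applies and gives
  a bounded sequence $\eta_n$, which we may assume converges to some
  $\eta$. By \eqref{eq:rigid}, $\sqrt{f^n}\to\sqrt{Q_\eta}$ in
  $L^2(0,R)$ for all $R$. Thus $\int xQ_\eta\le\rho$, so $\eta\ge0$.

  Suppose $\eta>0$. Then $I_{\eta_n}(f^n)\le CD(f^n)$ for large $n$. We
  use \eqref{eq:excess} on $\{f^n>4Q_{\eta_n}\}$ and the
  Cauchy--Schwarz inequality on its complement:
  \[
    \int x|f^n-Q_{\eta_n}|\le\tau_{L_n}(f^n)+CL_nD(f^n)+C\sqrt{D(f^n)}\to0 .
  \]
  This gives $\rho=\int xQ_\eta<\rho_c$, which is false. So $\eta=0$.
  The masses being bounded, $\sqrt{f^n}\to\sqrt Q$ in $L^2(0,\infty)$.
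  Now \eqref{eq:log} with $\eta=0$ gives $\limsup H(f^n)\le\eps\rho$
  for every $\eps>0$.

  Convergence in $L^1$ follows from $\int(\sqrt f-\sqrt G)^2\le H(f)$.
  By Scheff\'e's lemma it holds in $L^1(x\,dx)$ exactly when $G$ has
  mass $\rho$.
\end{proof}

We record a consequence of point 4, \eqref{eq:ckp} and \eqref{eq:Kup}.
If $\lambda=\gamma$ and $\rho<\rho_c$, then for each $k$,
\begin{equation}\label{eq:late}
  f_t\text{ satisfies \eqref{eq:bath} with }W\equiv1
  \text{ for all }t\text{ larger than some }t_0 .
\end{equation}

\subsection{Algebraic rates}

\begin{proof}[Proof of point 3]
  The lower bound follows from Lemma \ref{lem:lower}. For the upper
  bound take $k=\kappa+1$ and $\psi=\psi_{k,\ell}$ with
  $R\le\ell<\infty$. Then
  \[
    \int\psi f_{in}\le\int\min\{x,\ell\}^kxf_{in}
    =\int_0^\ell ks^{k-1}T(s)\,ds\le C\ell .
  \]
  Use \eqref{eq:rough1} up to the time $t_0$ in \eqref{eq:late}, and
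  Lemma \ref{lem:drift} with \eqref{eq:mom} afterwards. This gives
  $\int\psi f_t\le C(\ell+t)$ for all $t$, and therefore
  \[
    \int_\ell^\infty xf_t\le C\ell^{-\kappa}(1+t/\ell).
  \]
  Let $\beta=\kappa/\mu$, let $C_1$ be the constant in \eqref{eq:main},
  and take $L=t/(2\beta C_1)$. For large $t$, \eqref{eq:tau} and the
  last bound give $\tau_L(f_t)\le Ct^{-\beta}$. Hence
  $D(f_t)\ge2\beta H(f_t)/t-Ct^{-\beta-1}$. By \eqref{eq:Hthm},
  $\frac{d}{dt}\big(t^{2\beta}H(f_t)\big)\le Ct^{\beta-1}$ in the sense
  of distributions, so $H(f_t)\le Ct^{-\beta}$.
\end{proof}

\subsection{Exponential convergence}

The following result does not require Hypothesis \ref{hyp:conf}. It is
important that the size $\eps_2$ of the neighborhood does not depend on
$\delta$.

\begin{prp}\label{prp:local}
  Let $\gamma<1$ and $\rho<\rho_c$. There are $\eps_2,\delta_0,c,C>0$
  with the following property. Let $0<\delta\le\delta_0$ and
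  $E(f):=\int x^2e^{\delta x^\mu}(f-2G)_+$. Every solution with
  $H(f_{in})+E(f_{in})\le\eps_2$ satisfies
  \[
    H(f_t)+E(f_t)\le Ce^{-c\delta t}\big(H(f_{in})+E(f_{in})\big)\qquad(t\ge0).
  \]
\end{prp}

\begin{proof}
  Take $\delta_0$ from Lemma \ref{lem:drift} with $k=2$. All moments of
  $f_t$ are locally bounded in time by Lemma \ref{lem:rough}. Let
  $\psi_n=x^2W$ be as in \eqref{eq:w2}, and put $w=f-2G$ and
  $E_n=\int\psi_nw_+$. This is a continuous function of $t$. No
  constant below depends on $n$ or $\delta$.

  By \eqref{eq:Kup} and \eqref{eq:r}, the left hand side of
  \eqref{eq:bath} is at most
  \[
    C(1+x)^\gamma\int(y+y^2)W\,(w_++Gr)\,dy
    \le C(1+x)^\gamma\big(E_n+H+\sqrt H\big).
  \]
  So there is $\eps_3\in(0,1]$ such that \eqref{eq:bath} holds when
  $E_n\le\eps_3$ and $H\le\eps_3$. In that case also
  $\int x^2f\le1+2\int x^2G$, and Corollary \ref{cor:M2} gives
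  $I_\theta\le CD$. Since $\int w_+\le CI_\theta$, Lemmas
  \ref{lem:drift} and \ref{lem:kato} yield
  \[
    \frac{dE_n}{dt}\le C_2D-c\int(1+x)^\gamma\psi_n'\,w_+ .
  \]
  Set $\Phi_n=E_n+(C_2+1)H$ and $\eps_2=\eps_3/(2C_2+2)$. As long as
  $E_n\le\eps_3$, we get from \eqref{eq:Hthm}
  \begin{equation}\label{eq:lyap}
    \Phi_n(t)+\int_s^t\Big(D+c\int(1+x)^\gamma\psi_n'\,w_+\Big)\le\Phi_n(s)
    \qquad(s\le t).
  \end{equation}
  In particular $E_n(t)\le\Phi_n(0)\le\eps_3/2$. By continuity,
  \eqref{eq:lyap} therefore holds for all times.

  Let $n\to\infty$ by monotone convergence. The limit weight
  $\psi=x^2e^{\delta x^\mu}$ satisfies
  $(1+x)^\gamma\psi'\ge2x+\delta\mu\,\psi$, because $\gamma+\mu=1$. By
  the second inequality in Corollary \ref{cor:M2}, the time integrand
  in \eqref{eq:lyap} becomes at least $c\delta\,\Phi$, where
  $\Phi=E+(C_2+1)H$. Thus $\Phi(t)+c\delta\int_s^t\Phi\le\Phi(s)$ for
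  $s\le t$, and $\Phi(t)\le e^{-c\delta t}\Phi(0)$.
\end{proof}

\begin{proof}[Proof of point 2]
  \textbf{First step (a recurrent moment bound).} Assume
  \eqref{eq:expmom}, so that all moments are locally bounded in time.
  For $\psi=\psi_{3,\infty}=x^4/4$ we claim that
  \begin{equation}\label{eq:x4}
    \A_{f_t}\psi\le C-c\,x^3\qquad\text{for all large }t .
  \end{equation}
  If $\lambda=\gamma$, this follows from \eqref{eq:late} and Lemma
  \ref{lem:drift}. If $V(x)/x^\lambda\to\infty$, we use
  $\tilde\psi(y,x-y)\ge yx^3/8$ for $y\le x/2$. It gives
  $\A_f\psi\le x^3\big(C(1+x)^\lambda-V(x)/8\big)$, and hence
  \eqref{eq:x4} again.

  By \eqref{eq:mom}, $\int_0^t\int x^3f_s\,dx\,ds\le C(1+t)$. So for
  some $M$ and all large $t$, we have $\int x^3f_s\le M$ for a set of
  $s\in[t,2t]$ of measure at least $t/2$. Since $D(f_s)$ is integrable,
  there are $t_n\to\infty$ with $\int x^3f_{t_n}\le M$ and
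  $D(f_{t_n})\to0$. From \eqref{eq:main} and $\tau_L\le M/L^2$ we get
  $H(f_{t_n})\to0$. By \eqref{eq:ckp} and interpolation,
  $\int x^2|f_{t_n}-G|\to0$.

  \smallskip\noindent\textbf{Second step (conclusion).} Fix $t_*$ with
  $H(f_{t_*})+\int x^2(f_{t_*}-2G)_+\le\eps_2/2$. By Lemma
  \ref{lem:stretched} in the Appendix, $f_{t_*}$ satisfies
  \eqref{eq:expmom}. By dominated convergence we can now choose
  $\delta\le\delta_0$ so small that $H(f_{t_*})+E(f_{t_*})\le\eps_2$.
  Proposition \ref{prp:local}, applied from time $t_*$, gives
  \eqref{eq:exp}.

  \smallskip\noindent\textbf{Third step (converse).} If
  $V=O(x^\gamma)$ and \eqref{eq:exp} holds, Lemma \ref{lem:lower} gives
  $T(Ct^{1/\mu})\le Ce^{-ct}$ for $t\ge1$. Thus
  $T(\ell)\le Ce^{-c\ell^\mu}$, which implies \eqref{eq:expmom}.
\end{proof}

\section{Appendix}

The methods used here are standard (compare \cite{BLL,ACGM}). We
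include the proofs because we need these particular statements.

\begin{lem}\label{lem:stretched}
  Let $\gamma<1$. If the initial datum of a solution satisfies
  \eqref{eq:expmom}, then so does $f_t$ for each $t$, with a value of
  $\delta$ that may depend on $t$.
\end{lem}

\begin{proof}
  Let $W=\E_n(\delta x^\mu)$ and $W_1=\E_{n-1}(\delta x^\mu)$ with
  $\delta\le1$. The weight $\psi=x(W-1)$ is convex. For $y\le x$,
  \begin{align*}
    \tilde\psi(x,y)&=x\big(W(x+y)-W(x)\big)+y\big(W(x+y)-W(y)\big)\\
    &\le2\delta\,x^\mu W_1(x)\,y\,W(y).
  \end{align*}
  Let $\delta=\delta_1e^{-At}$ and $Z=\int\psi f_t$, so that
  $\int yWf_t=\rho+Z$. By \eqref{eq:weak} and \eqref{eq:Kup},
  \[
    Z'\le C_1\delta(\rho+Z)\int(1+x)x^\mu W_1f_t-A\delta\int x^{1+\mu}W_1f_t .
  \]
  We have $(1+x)x^\mu W_1\le2x^{1+\mu}W_1+2e$, and $\int f_t$ is
  bounded. With $A=2C_1(\rho+1)$ we get $Z'\le C\delta_1e^{-At}$ as
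  long as $Z\le1$. If $\delta_1$ is small, it follows that $Z\le1$ for
  all $t$ and $n$. Now let $n\to\infty$.
\end{proof}

\begin{prp}
  Let $f_{in}\ge0$ have positive mass, finite entropy and a finite
  moment of order $2m+5$. Then there is exactly one solution in the
  sense of Definition \ref{dfn:sol}.
\end{prp}

\begin{proof}
  \textbf{First step (stability).} Put $k=m+1$, so that
  $F\le C(1+x+y)^k$, and let $\zeta=1+x^{k+1}$. Consider two
  nonnegative functions $f,\bar f$ which solve \eqref{eq:cf} and whose
  moments of order up to $2k+3=2m+5$ are locally bounded in time. Test
  the equation for $u=f-\bar f$ against $\zeta\operatorname{sign}u$:
  \begin{multline*}
    \frac{d}{dt}\int\zeta|u|\le
    \frac12\iint K\big(\zeta(x+y)-\zeta(x)+\zeta(y)\big)|u(x)|(f+\bar f)(y)\\
    -\int|u(x)|\int_0^{x/2}F(y,x-y)\tilde\zeta(y,x-y)\,dy\,dx .
  \end{multline*}
  The kernel in the first term is at most $C\zeta(x)(1+y)^{k+2}$. In
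  the second term $\tilde\zeta(y,x-y)\ge yx^k/2-1$, so the inner
  integral is at least $-\int_0^{\min\{x/2,\,2x^{-k}\}}F\,dy\ge-C$.
  Hence $\frac{d}{dt}\int\zeta|u|\le C\int\zeta|u|$ on bounded time
  intervals. With Lemma \ref{lem:rough}, this proves uniqueness.

  \smallskip\noindent\textbf{Second step (existence).} Multiply $K$ and
  $F$ by $\one_{x+y<n}$. The resulting equation is an ordinary
  differential equation in $L^1((1+x)^{2k+3}dx)$, with a locally
  Lipschitz right hand side, and it preserves positivity and mass. Its
  solution $f^n$ satisfies \eqref{eq:rough1}, and
  $\frac{d}{dt}\int f^n\le\int Bf^n\le C\int\zeta f^n$. So $f^n$ is
  global, and its moments of order up to $2k+3$ are bounded on bounded
  time intervals, uniformly in $n$. It follows that $f^n$ solves
  \eqref{eq:cf} up to an error $O(1/n)$ in $L^1(\zeta\,dx)$. By the
  first step, $(f^n)$ is a Cauchy sequence in
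  $C([0,t];L^1(\zeta\,dx))$ for each $t$. Its limit $f$ solves
  \eqref{eq:cf}, conserves mass and has the same moment bounds.

  \smallskip\noindent\textbf{Third step (entropy inequality).} It is
  enough to prove \eqref{eq:Hthm} for $H(\cdot|Q_1)$. Let $h=f/Q_1$,
  and write $h_1,h_2,h_3$ for its values at $x$, $y$, $x+y$. Put
  $s_i=\log h_i$ and $\Lambda(s)=\max\{-n,\min\{s,n\}\}$. The Lipschitz
  function $\varphi_n(h)=\int_1^h\Lambda(\log s)\,ds$ increases to
  $h\log h-h+1$ as $n\to\infty$. By \eqref{eq:weak},
  \begin{gather*}
    \frac{d}{dt}\int Q_1\varphi_n(h)=-\frac12\iint KQ_1(x)Q_1(y)\,j_n,\\
    j_n:=(h_1h_2-h_3)\big(\Lambda(s_1)+\Lambda(s_2)-\Lambda(s_3)\big),
  \end{gather*}
  and $j_n\to j(h_1h_2,h_3)$ pointwise. The function $\Lambda$ is
  nondecreasing and satisfies
  \[
    -(s_1)_--(s_2)_-\le\Lambda(s_1)+\Lambda(s_2)-\Lambda(s_1+s_2)
    \le(s_1)_++(s_2)_+ .
  \]
  Distinguishing the sign of $h_1h_2-h_3$, and using
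  $h\,(\log h)_-\le1$, we find
  \[
    j_n\ge-h_1-h_2-h_3\big(\log_+h_1+\log_+h_2\big).
  \]
  Since $\log_+h\le f+C(1+x)$, the moment bounds show that the right
  hand side is integrable against $KQ_1(x)Q_1(y)$, locally uniformly in
  time. Fatou's lemma now gives \eqref{eq:Hthm}.
\end{proof}

\end{document}
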